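\documentclass[aps,prb,superscriptaddress]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bH}{\mathbf H}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Reaction constants from path sampling on a local Lyapunov ridge:\\
two-sided bounds and a sample size independent of the barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a path sampling method for the reaction rate constants of Hamiltonian many-body systems, together with a proof of its accuracy. The unstable local Lyapunov mode is used to place configurations on the ridge of the potential energy surface, from which independent trajectories are shot. By counting turning points, we first prove that the rate obtained with a frozen environment is a \emph{lower} bound on the exact rate, for any single-humped barrier, at any temperature and however anharmonic the environment. With transition state theory, this encloses the rate between two static averages, whose ratio is fixed by a Lanczos residual. Secondly, under explicit bounds on the Hessian matrix, we prove that $C\varepsilon^{-2}$ samples give the exact rate with relative error $\varepsilon$, where $C$ does not depend on the barrier height, the temperature or the number of atoms.

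We verify the hypotheses for the jump of an atom in an anharmonic lattice. We also exhibit potentials of the same class for which transition path sampling with an exponential Lyapunov bias needs a number of paths that grows exponentially with the inverse temperature. All results are analytical.
\end{abstract}

\maketitle

\section{Introduction}

The slow evolution of crystals, clusters and molecules is governed by thermally activated transitions. Their rate constants decrease exponentially with the ratio of the barrier $\Delta E$ to the thermal energy $k_BT=1/\beta$, so that direct molecular dynamics spends nearly all its time in the reactant basin.

Transition path sampling~\cite{tps} (TPS) concentrates the effort on short trajectories. Building on Lyapunov weighted methods,~\cite{tk,gd} Picciani~\cite{picciani} proposed to favor paths with large local Lyapunov numbers, and to remove this bias with the multistate Bennett acceptance ratio~\cite{mbar} (MBAR). This method (LyTPS) and its development in Ref.~\onlinecite{sundae} were validated numerically, without a bound on their cost. For umbrella sampling, interface sampling and multilevel splitting, analyses of idealized models give a cost quadratic in $\beta\Delta E$.~\cite{vanerp,blr} Recent schemes remove rejections~\cite{haupl} or correlations~\cite{negedly} from TPS, or learn an optimal driving force.~\cite{du} We know of no method for which the error on the exact rate of an anharmonic Hamiltonian system has been bounded uniformly in the temperature and the system size.

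Herein, we keep the basic ingredient of LyTPS, the unstable mode of the Hessian matrix, and use it differently. We sample the configurations at which the energy is maximal along that mode, and we shoot from them. Two results follow.

The first is a lower bound on the reaction constant, Eq.~\eqref{bracket}, which complements the upper bound of transition state theory (TST). It holds for every potential and contains only static averages. It implies that, for a single-humped barrier and an approximately unstable direction, most shots are reactive however chaotic the other degrees of freedom are. The second is the error bound of Eq.~\eqref{main}. Under stated hypotheses on the Hessian, the number of samples needed for a given relative error is independent of $\beta\Delta E$ and of the number of atoms $N$, and the length of a shot grows only logarithmically with $\beta$.

The plan of the paper is the following. Section~\ref{sec:lyap} reviews earlier work and defines the ridge. Section~\ref{sec:tps} describes the two moves of the algorithm. In Sec.~\ref{sec:rates} we derive the bounds on the rate and on its statistical error. Section~\ref{sec:examples} applies them to model systems and compares the method with LyTPS. The duration of the shots is bounded in the Appendix.

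\section{Local Lyapunov exponents and barrier crossing}\label{sec:lyap}

\subsection{Biased paths and rate bounds: state of the art}

We use mass-weighted coordinates $\bq\in\mathbb R^d$, $d=3N$, and the Hamiltonian $\mathcal H=|\bp|^2/2+V(\bq)$. If $\lambda^{min}$ is the lowest eigenvalue of the Hessian $\bH$ of $V$, the largest local Lyapunov exponent is $h(\bq)=\sqrt{\max(0,-\lambda^{min})}$. In LyTPS, the indicator $L$ of a path of duration $\tau$ is the average of $\ln(1+h\,dt)$ over its time steps. Paths starting in the reactant state $A$, whose indicator function is $h_A$, are drawn from
\begin{equation}\label{lytps}
\mathcal P^\alpha\propto h_A\exp\{\alpha L-\beta\mathcal H\}
\end{equation}
for a series of values $\alpha\ge0$. This weight rewards negative curvature whether or not it leads to the products. We show in Sec.~\ref{sec:nogo} that the consequence can be an exponential cost.

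The alternative is to shoot from a dividing surface.~\cite{chandler} The cost then depends on the transmission factor, the ratio of the exact rate to the TST rate, and a guarantee requires a lower bound on this factor. Variational TST gives upper bounds only.~\cite{ptb,vet} The closest lower bound known to us is that of Pollak, Child and Pechukas,~\cite{pcp} who subtract fluxes through surfaces built on periodic orbits. It applies to two degrees of freedom at fixed energy, as do its refinements.~\cite{kw} For a barrier coupled to a bath, exact formulas based on invariant manifolds have been evaluated perturbatively or numerically,~\cite{revuelta} and the frozen-solvent rate is a classical approximation for slow baths.~\cite{hynes} We also subtract two fluxes. Our second surface, however, is the set of turning points, which is known explicitly in any dimension.

The free energy of the dividing surface is a separate problem. Displacement vectors~\cite{voter85} and projected mean forces~\cite{pafi} are efficient in practice. Uniformity in $N$ has been proved for the harmonic TST rate of a crystal defect.~\cite{bdo} We shall prove a uniform error bound for the anharmonic quantity.

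\subsection{Hamiltonian dynamics and crossing frequencies}

The potential is twice continuously differentiable and bounded below, $Z=\int e^{-\beta V}d\bq$ is finite, and $\av{\cdot}$ is the canonical average. We fix a unit vector $\bn$ and write $\bq=s\bn+\by$ with $\by\perp\bn$, and $p_s=\bn\cdot\bp$. In practice, $\bn$ is the lowest Hessian mode returned by the Lanczos algorithm at a configuration of the barrier region. The reactant and product states are $A=\{s<a\}$ and $B=\{s>b\}$. They are separated by the slab $S=\{a\le s\le b\}$.

An \emph{excursion} is a maximal time interval that a trajectory spends in $S$. It is reactive if it comes from $A$ and ends in $B$. With $\nu$ the mean number of reactive excursions per unit time, the reaction constant is
\begin{equation}
k=\nu/\av{h_A}.
\end{equation}
This is the counting definition used in interface sampling.~\cite{tis} When the time scales are well separated, it is the plateau slope of the correlation function $C(t)$ computed in LyTPS.

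We use one dynamical fact, the flux formula (Rice's formula~\cite{rice}). Let $\{g=0\}$ be a smooth hypersurface or a Lipschitz graph in phase space, and $F\ge0$ a function on it. Then
\begin{equation}\label{rice}
\text{mean sum of $F$ over the crossings in unit time}=\av{F\,\delta(g)\,|\dot g|}.
\end{equation}
This is the area formula for the map that transports the surface along the flow. By Liouville's theorem, the Jacobian of this map is the normal velocity. The same formula shows that trajectories meeting the surface tangentially, or at a point with no tangent plane, have probability zero. By Poincar\'e recurrence, an excursion that has a beginning almost surely has an end.

\subsection{The local Lyapunov ridge}

Let $\sigma(\by)$ be any Lipschitz function with values in $[a,b]$. We call the surface $s=\sigma(\by)$ the \emph{ridge}, and define
\begin{equation}
W(\by)=V(\sigma(\by),\by),\qquad w(\by)=\sqrt{1+|\nabla\sigma(\by)|^2},
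\end{equation}
\begin{equation}\label{nusigma}
\nu_\sigma=\frac{1}{Z\sqrt{2\pi\beta}}\int e^{-\beta W}d\by,\qquad k_\sigma=\frac{\nu_\sigma}{\av{h_A}}.
\end{equation}
We assume that this integral and $\int e^{-\beta V(a,\by)}d\by$ are finite. Averages over the \emph{ridge ensemble}, of density proportional to $e^{-\beta W(\by)}$, are written $\av{\cdot}_\sigma$. With $u_+=\max(u,0)$, we also introduce
\begin{equation}\label{eta}
\eta(\by)=\beta e^{\beta W}\left[\int_a^{\sigma}(-\partial_sV)_+e^{-\beta V}ds+\int_{\sigma}^b(\partial_sV)_+e^{-\beta V}ds\right].
\end{equation}
This quantity vanishes if $V(\cdot,\by)$ rises on $[a,\sigma]$ and falls on $[\sigma,b]$. When this holds for all $\by$, we say that the barrier is \emph{single-humped}.

The case of main interest is that of a direction that is unstable throughout the slab:
\begin{itemize}
\item[(H1)] In $S$, $\ \partial_s^2V\le-\omega^2<0$ and $|\partial_s\nabla_{\by}V|\le\theta\omega^2$.
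\end{itemize}
Under (H1) we always take for $\sigma(\by)$ the unique maximizer of $V(\cdot,\by)$ on $[a,b]$, so that $\eta=0$. By strong concavity, $\sigma$ is Lipschitz with constant $\theta$. Where $a<\sigma<b$, differentiating $\partial_sV(\sigma,\by)=0$ gives
\begin{equation}\label{residual}
|\nabla\sigma|=\frac{|\bH\bn-(\bn\cdot\bH\bn)\bn|}{|\bn\cdot\bH\bn|}\le\theta ,
\end{equation}
and $\nabla\sigma=0$ almost everywhere else. The slope of the ridge is thus the relative residual of a Lanczos iteration started from $\bn$.

Inside the slab, the ridge ensemble is the canonical ensemble with the bias $\delta(\bn\cdot\nabla V)\,h_{\bn}^2$, where $h_{\bn}=\sqrt{-\bn\cdot\bH\bn}$ is the local Lyapunov exponent along $\bn$. This bias replaces $e^{\alpha L}$. Surfaces on which the force along the lowest mode vanishes were used as dividing surfaces in Refs.~\onlinecite{sbt,voter97}.

\section{Path sampling with a ridge bias}\label{sec:tps}

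The algorithm has two parts. Shooting gives the ratio $k/k_\sigma$. Shifting, which here is a translation in configuration space, links the ridge to the reactant basin and gives $k_\sigma$.

\subsubsection*{Shooting algorithm}

A shot consists of the following steps.
\begin{enumerate}
\item[(i)] Draw $\by$ from the ridge ensemble and set $s=\sigma(\by)$.
\item[(ii)] Draw the momentum components tangent to the ridge from the Maxwell distribution. Draw the normal component $v>0$, directed towards $B$, with density $\beta v e^{-\beta v^2/2}$.
\item[(iii)] Integrate backward until the trajectory leaves $S$ or meets the ridge again. Unless it has left into $A$, set $\chi=0$ and stop.
\item[(iv)] Integrate forward from the shooting point until the trajectory leaves $S$. Set $\chi=1$ if it enters $B$, and $\chi=0$ otherwise.
\end{enumerate}
The score of the shot is $X=w\chi$. There is no Metropolis test on paths, and independent ridge configurations give independent shots.

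The function $g=s-\sigma(\by)$ is negative in $A$ and positive in $B$. Every reactive excursion therefore has exactly one first crossing of the ridge, with $\dot g>0$, and $\chi$ is the indicator of such crossings. This is the effective positive flux count.~\cite{anderson,tis} Since $\dot g=wv$ and the Maxwell average of $v_+$ is $(2\pi\beta)^{-1/2}$, Eq.~\eqref{rice} gives
\begin{equation}\label{unbiased}
k=k_\sigma\,\E X ,
\end{equation}
where $\E$ is the expectation over the random draws. The frequency of all crossings with $\dot g>0$ is $\nu_\sigma\av{w}_\sigma$.

\subsubsection*{Shifting algorithm}

Let $s_0<a$ be a plane through the reactant well. We use variables $\bx=\mathbf G^{1/2}\by$, where $\mathbf G$ is a fixed positive definite matrix, typically a harmonic stiffness matrix. Put $U(\bx)=V(s_0,\bx)$, and regard $W$ as a function of $\bx$. For a shift $\bz$ and $0\le\xi\le1$, define
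\begin{equation}
D_{\bz}(\bx)=W(\bx+\bz)-U(\bx),\qquad \mu_\xi\propto\exp\{-\beta(U+\xi D_{\bz})\},
\end{equation}
and denote averages over $\mu_\xi$ by $\av{\cdot}_\xi$. For any $\bz$, thermodynamic integration gives
\begin{equation}\label{ti}
\beta\Delta F\equiv-\ln\frac{\int e^{-\beta W}d\bx}{\int e^{-\beta U}d\bx}=\int_0^1\av{\beta D_{\bz}}_\xi d\xi .
\end{equation}

The shift, an idea due to Voter,~\cite{voter85} affects only the variance. We determine it from a \emph{single} thermal configuration: we draw $\bx'$ from $\mu_0$ and choose $\bz$ such that
\begin{equation}\label{shift}
|\nabla W(\bx'+\bz)-\nabla U(\bx')|\le\beta^{-1/2}.
\end{equation}
In other words, the transverse forces of $\bx'$ are frozen, and a saddle point search is run on the tilted potential $V-\bx\cdot\nabla U(\bx')$. Optimization of a randomly perturbed potential is used for a different purpose in Ref.~\onlinecite{rto}. Here it makes the shift follow the thermal distortion of the system.

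\section{Calculation of the reaction constants}\label{sec:rates}

\subsection{Rate constants theory: a two-sided bound}

Since $\chi\le1$, Eq.~\eqref{unbiased} contains the TST bound $k\le k_\sigma\av{w}_\sigma$. We now derive a bound in the other direction.

The first step does not require planar boundaries. Let $\be(\bq)$ be a smooth unit vector field on $S$ that coincides on $\partial A$ with the normal pointing out of $A$. Let $\Phi_A$ be the frequency of exits from $A$. On an excursion that comes from $A$ and returns to $A$, the quantity $\be\cdot\bp$ is positive at the start and negative at the end. Such an excursion therefore contains a \emph{turning point}, at which $\be\cdot\bp$ decreases through zero. Every other excursion from $A$ is reactive. Distinct excursions have distinct turning points, so $\Phi_A$ is at most $\nu$ plus the frequency of turning points in $S$. The time derivative of $\be\cdot\bp$ is $\bp\cdot(\nabla\be)\bp-\be\cdot\nabla V$, and Eq.~\eqref{rice} gives
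\begin{equation}\label{general}
\nu\ \ge\ \Phi_A-\av{h_S\,\delta(\be\cdot\bp)\,\big(\be\cdot\nabla V-\bp\cdot(\nabla\be)\bp\big)_+}.
\end{equation}
This is a variational lower bound over vector fields, just as TST is a variational upper bound over surfaces.

Both terms of Eq.~\eqref{general} may be exponentially larger than $\nu$. For $\be=\bn$, however, the subtraction can be done exactly. Write $\rho=e^{-\beta V}$. The Maxwell density of $p_s$ at zero is $\sqrt{\beta/2\pi}$, and $\beta\rho\,(\partial_sV)_+=(-\partial_s\rho)_+$. Hence
\begin{equation}\label{straight}
\nu\ \ge\ \frac{1}{Z\sqrt{2\pi\beta}}\int d\by\left[\rho(a,\by)-\int_a^b(-\partial_s\rho)_+\,ds\right].
\end{equation}
For each $\by$ we have $\rho(a)=\rho(\sigma)+\int_a^\sigma[(-\partial_s\rho)_+-(\partial_s\rho)_+]\,ds$. The square bracket in Eq.~\eqref{straight} is therefore
\[
\rho(\sigma)-\int_a^\sigma(\partial_s\rho)_+\,ds-\int_\sigma^b(-\partial_s\rho)_+\,ds=e^{-\beta W}(1-\eta).
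\]
We have obtained our first result. \emph{For every potential, temperature, dimension and ridge,}
\begin{equation}\label{bracket}
k_\sigma\big(1-\av{\eta}_\sigma\big)\ \le\ k\ \le\ k_\sigma\av{w}_\sigma .
\end{equation}
\emph{In particular $k\ge k_\sigma$ for a single-humped barrier, and under (H1)}
\begin{equation}\label{bracket2}
1\le k/k_\sigma\le\av{w}_\sigma\le\sqrt{1+\theta^2}.
\end{equation}

For example, a residual $\theta=0.3$ fixes the exact rate within $5\%$ before any trajectory is computed. No convexity in $\by$, no normal hyperbolicity and no assumption on the motion of the environment have been used.

For a single-humped barrier, $k_\sigma$ is the rate that would be found if $\by$ were frozen during each crossing. It is unchanged when all transverse masses are multiplied by a common factor, whereas under (H1) $\theta$ tends to zero as this factor grows. The lower bound is therefore attained in the limit of a heavy environment, and no better bound independent of these masses exists.

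\subsection{Rate constants from the shots}

Eq.~\eqref{bracket} says that $\E X\ge1-\av{\eta}_\sigma$. As $w\ge1$, the probability of a failed shot satisfies
\begin{equation}\label{fail}
\E(1-\chi)\le\E[w(1-\chi)]=\av{w}_\sigma-\E X\le\av{w-1}_\sigma+\av{\eta}_\sigma .
\end{equation}
Next, $(X-1)^2=\chi(w-1)^2+(1-\chi)$ and $(w-1)^2+(w-1)\le w^2-1$. It follows that
\begin{equation}\label{varX}
\operatorname{var}X\le\E(X-1)^2\le\av{|\nabla\sigma|^2}_\sigma+\av{\eta}_\sigma .
\end{equation}
These inequalities hold for every potential, and their right-hand sides are static averages. Under (H1), at most a fraction $\theta^2/2$ of the shots fail, and the relative variance of $X$ is at most $\theta^2$.

One may prefer deeper states $A'\subset A$ and $B'\subset B$, with transition frequency $\nu'$. Continuing the shots up to these states gives a score $X'\le w$ with $\nu'=\nu_\sigma\E X'$. Under (H1) its relative variance is at most $(1+\theta^2)(\nu/\nu')^2$. The factor $\nu'/\nu$ describes trapping in the wells, about which hypotheses on the barrier say nothing.

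\subsection{Unbiasing the rate constants}\label{sec:unbias}

Let $f(s)$ be the equilibrium probability density of $s$ in state $A$. By Eqs.~\eqref{nusigma} and \eqref{ti},
\begin{equation}\label{ksigma}
k_\sigma=(2\pi\beta)^{-1/2}f(s_0)\,e^{-\beta\Delta F}.
\end{equation}
To control the error on this quantity we add three hypotheses to (H1). We write $\ell=b-s_0$ and denote the Frobenius norm by $\|\cdot\|_F$.
\begin{itemize}
\item[(H2)] For $s_0\le s\le b$, $\ \mathbf I\le\nabla_{\bx}^2V\le M\mathbf I$ and $|\partial_s\nabla_{\bx}V|\le c$.
\item[(H3)] In the same range, $\|\nabla_{\bx}^2V(s,\bx)-\nabla_{\bx}^2V(\tilde s,\tilde\bx)\|_F\le K\,(c|s-\tilde s|+|\bx-\tilde\bx|)$.
\item[(H4)] For some $r$ with $0<r<a-s_0$, $\ \partial_s^2V\le1/(\beta r^2)$ when $|s-s_0|\le r$, and $rf(s_0)\ge\gamma>0$.
\end{itemize}
Hypothesis (H2) says that the transverse directions are stable. Hypothesis (H3) expresses the short range of the interactions, and (H4) says that the reactant is a well of thermal width around $s_0$. We set
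\begin{equation}
M_1=M+c^2/\omega^2,\qquad \Gamma=2Kc\ell+c^2/\omega^2 .
\end{equation}

We use two standard inequalities.~\cite{bgl,ov} Let $\mu\propto e^{-\beta\Psi}$ with $\nabla^2\Psi\ge\mathbf I$. For any function $F$ and any probability density $\tilde\mu$,
\begin{equation}\label{poincare}
\operatorname{var}_\mu F\le\frac1\beta\int|\nabla F|^2d\mu,\qquad
\mathcal W(\tilde\mu,\mu)^2\le\frac1{\beta^2}\int\Big|\nabla\ln\frac{\tilde\mu}{\mu}\Big|^2d\tilde\mu ,
\end{equation}
where $\mathcal W$ is the quadratic Wasserstein distance. The first is the Poincar\'e inequality. The second combines the Talagrand and logarithmic Sobolev inequalities.

Since the maximizer $\sigma$ is unique, $\nabla W(\bx)=\nabla_{\bx}V(\sigma(\bx),\bx)$. This function is Lipschitz. Almost everywhere, its derivative is $\nabla_{\bx}^2V$ plus a term that is either zero or the positive rank-one matrix $(\partial_s\nabla_{\bx}V)(\partial_s\nabla_{\bx}V)^T/|\partial_s^2V|$. Therefore
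\begin{equation}\label{hessW}
\mathbf I\le\nabla^2W\le M_1\mathbf I,\qquad
\|\nabla^2D_{\bz}\|_F\le K(c\ell+|\bz|)+c^2/\omega^2 .
\end{equation}
In particular, Eq.~\eqref{poincare} applies to every $\mu_\xi$, and Eq.~\eqref{shift} is solved by minimizing a strongly convex function. We now bound the fluctuations of $D_{\bz}$ in three steps.

\emph{The ideal shift.} Let $\bar\bz$ minimize $\av{W(\bx+\bz)}_0$, a function of $\bz$ whose Hessian is at least $\mathbf I$. Because $\av{\nabla U}_0=0$, its gradient at $\bz=0$ is $\av{\nabla W-\nabla U}_0$, of norm at most $c\ell$ by (H2). Hence $|\bar\bz|\le c\ell$ and $\|\nabla^2D_{\bar\bz}\|_F\le\Gamma$. Moreover $\av{\nabla D_{\bar\bz}}_0=0$. The Poincar\'e inequality, applied to each component of $\nabla D_{\bar\bz}$, gives
\begin{equation}\label{ideal}
\beta\av{|\nabla D_{\bar\bz}|^2}_0\le\Gamma^2 .
\end{equation}

\emph{The computed shift.} By the strong convexity of $W$ and Eq.~\eqref{shift},
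\[
|\bz-\bar\bz|\le|\nabla W(\bx'+\bz)-\nabla W(\bx'+\bar\bz)|\le\beta^{-1/2}+|\nabla D_{\bar\bz}(\bx')| .
\]
As $\bx'$ is drawn from $\mu_0$, Eq.~\eqref{ideal} yields $\beta\,\E|\bz-\bar\bz|^2\le(1+\Gamma)^2$. Put $I_\xi=\beta\av{|\nabla D_{\bz}|^2}_\xi$. Since $\nabla W$ has Lipschitz constant $M_1$, we have $\sqrt{I_0}\le\Gamma+M_1\sqrt\beta\,|\bz-\bar\bz|$, and so
\begin{equation}\label{I0}
(\E I_0)^{1/2}\le\Gamma+M_1(1+\Gamma)\le2M_1(1+\Gamma).
\end{equation}

\emph{The intermediate ensembles.} The second inequality of Eq.~\eqref{poincare} gives $\beta\,\mathcal W(\mu_0,\mu_\xi)^2\le\xi^2I_0$. The gradient of $D_{\bz}$ has Lipschitz constant at most $M_1-1$. Coupling $\mu_0$ and $\mu_\xi$ optimally, we find $\sqrt{I_\xi}\le\sqrt{I_0}+(M_1-1)\sqrt{I_0}$. One more use of the Poincar\'e inequality gives, for all $\xi$,
\begin{equation}\label{J}
\operatorname{var}_\xi(\beta D_{\bz})\le I_\xi\le J\equiv M_1^2I_0,\qquad \E J\le\bar J\equiv4M_1^4(1+\Gamma)^2 .
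\end{equation}
Both $\beta$ and $d$ have disappeared from this bound.

We estimate $\beta\Delta F$ from $m$ configurations $\bx_i$, drawn independently from $\mu_{\xi_i}$ with $\xi_i=(i-\frac12)/m$:
\begin{equation}
\hat F=\frac1m\sum_{i=1}^m\beta D_{\bz}(\bx_i).
\end{equation}
Given $\bz$, the variance of $\hat F$ is at most $J/m$. The integrand of Eq.~\eqref{ti} has derivative $-\operatorname{var}_\xi(\beta D_{\bz})$, so the error of the midpoint rule is at most $J/4m$. Thus, for $m\ge\bar J$,
\begin{equation}\label{errF}
\E|\hat F-\beta\Delta F|\le\sqrt{\bar J/m}+\bar J/4m\le2\sqrt{\bar J/m}.
\end{equation}

The remaining factor $f(s_0)$ involves no rare event. For an equilibrium configuration $(s,\by)$ of state $A$, let
\begin{equation}
Y=\frac1r\,\frac{\rho(s_0,\by)}{\rho(s,\by)+\rho(2s_0-s,\by)}\quad\text{if }|s-s_0|\le r,\qquad Y=0\quad\text{otherwise}.
\end{equation}
Pairing $s$ with $2s_0-s$ shows that $\E Y=f(s_0)$. By (H4) and the inequality of arithmetic and geometric means, the sum in the denominator is at least $2e^{-1/2}\rho(s_0,\by)$. Hence $Y\le1/r$, and the relative variance of $Y$ is at most $1/\gamma$.

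\subsection{Total error and cost}

Let $\bar X$ and $\bar Y$ be the means of $m$ independent values of $X$ and $Y$. The estimator of the reaction constant is
\begin{equation}
\hat k=(2\pi\beta)^{-1/2}\,\bar Y\,e^{-\hat F}\,\bar X .
\end{equation}
Consider the sum of $|\bar X/\E X-1|$, $|\bar Y/\E Y-1|$ and $|\hat F-\beta\Delta F|$. By the preceding bounds, for $m\ge\bar J$ its mean is at most $C_0/\sqrt m$, with
\begin{equation}
C_0=\theta+\gamma^{-1/2}+4M_1^2(1+\Gamma).
\end{equation}
By Markov's inequality, the sum is at most $4C_0/\sqrt m$ with probability at least $3/4$. Since $|\ln(1+u)|\le2|u|$ for $|u|\le1/2$, we reach our main result.

\emph{Assume (H1)--(H4) and let $0<\varepsilon\le1$. Then}
\begin{equation}\label{main}
m\ge64\,C_0^2/\varepsilon^2\quad\Longrightarrow\quad
\operatorname{Prob}\big\{|\ln(\hat k/k)|\le\varepsilon\big\}\ge3/4 .
\end{equation}
\emph{The calculation uses $m$ equilibrium reactant configurations, $2m+1$ configurations from strongly log-concave ensembles, one saddle search and $m$ shots. The mean integration time $t$ of a shot, bounded in the Appendix, satisfies}
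\begin{equation}\label{time}
\omega\,\E t\le16\sqrt{1+\theta^2}\,\ln\big(1+\omega\ell\sqrt\beta\big)+18\,e^{c^2/2\omega^2}.
\end{equation}

The constant $C_0$ depends only on the dimensionless numbers $\theta$, $\gamma$, $M$, $c/\omega$ and $Kc\ell$. The median of repeated runs makes the failure probability exponentially small in the number of runs.

The barrier does not reappear in the cost of drawing the configurations. The reactant configurations come from unbiased sampling of the basin, which any method requires. The other ensembles have potentials with Hessians between $\mathbf I$ and $M_1\mathbf I$, bounds that are preserved if $W$ is smoothed by convolution. Once the minimum of such a potential has been located, a sample within total variation distance $\varepsilon'$ costs $M_1d^{1/2}\log^{O(1)}(M_1d/\varepsilon')$ evaluations of the potential and its gradient.~\cite{ac} Using these approximate samples lowers the probability in Eq.~\eqref{main} by at most $(2m+1)\varepsilon'$. Each evaluation of $W$ is a concave maximization in one variable. The minimizations, including that of Eq.~\eqref{shift}, converge geometrically under gradient descent.

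\section{Analytical results}\label{sec:examples}

\subsection{Quadratic barrier}

As a check on Eq.~\eqref{bracket}, let $V$ be quadratic in the slab, with a single negative eigenvalue $-h^2$ and $\bn\cdot\bH\bn<0$. Let the slab be wide enough for its edges to be neglected. The exact frequency is then the harmonic one, proportional to $h\,|\det\bH|^{-1/2}$. The Hessian of $W$ is a Schur complement, of determinant $|\det\bH|/h_{\bn}^2$, so that $k/k_\sigma=h/h_{\bn}$. Eq.~\eqref{bracket} becomes
\begin{equation}
h_{\bn}\le h\le|\bH\bn|/h_{\bn}.
\end{equation}
These are the Rayleigh--Ritz and Temple bounds on the lowest eigenvalue. Eq.~\eqref{bracket} can thus be read as their extension to anharmonic dynamics at finite temperature.

\subsection{Jump of an atom in an anharmonic lattice}\label{sec:lattice}

Consider the model
\begin{equation}\label{model}
V=V_0(s)+\sum_j\phi_j(g_js+\mathbf b_j\cdot\by),\qquad
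\kappa\le\phi_j''\le M\kappa,\quad|\phi_j'''|\le K_0 .
\end{equation}
Here $V_0$ is a double well and $j$ runs over the bonds of a lattice of any size. The vector $\mathbf g=(g_j)$ is nonzero only on the bonds of the jumping atom. We take $\mathbf G=\kappa\sum_j\mathbf b_j\mathbf b_j^T$, which is positive definite when the lattice is pinned at its boundary.

The matrix $\mathbf B$ with rows $\sqrt\kappa\,(\mathbf G^{-1/2}\mathbf b_j)^T$ satisfies $\mathbf B^T\mathbf B=\mathbf I$. The arguments of the $\phi_j$ form the vector $\mathbf gs+\kappa^{-1/2}\mathbf B\bx$, and
\[
\nabla_{\bx}^2V=\mathbf B^T\operatorname{diag}(\phi_j''/\kappa)\,\mathbf B,\qquad
\partial_s\nabla_{\bx}V=\kappa^{-1/2}\mathbf B^T(\phi_j''g_j)_j .
\]
Multiplication by $\mathbf B$ or $\mathbf B^T$ increases neither the Euclidean nor the Frobenius norm. Hence (H2) and (H3) hold with $c=M\sqrt\kappa\,|\mathbf g|$ and $K=K_0\kappa^{-3/2}$. If $V_0''\le-\omega^2-M\kappa|\mathbf g|^2$ on $[a,b]$, then (H1) holds with $\theta=M\kappa\,\omega^{-2}\sum_j|g_j||\mathbf b_j|$.

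For (H4), suppose that $V_0''\ge\omega_0^2>0$ on an interval that carries at least half of the weight of $A$ and on which $f$ has an interior maximum $s_0$. Suppose also that $\partial_s^2V\le\Omega^2$ within a distance $r=1/(\Omega\sqrt\beta)<a-s_0$ of $s_0$. By Pr\'ekopa's theorem, which states that marginals of log-concave functions are log-concave, $-\beta^{-1}\ln f-V_0$ is convex. Therefore $f(s)\le f(s_0)e^{-\beta\omega_0^2(s-s_0)^2/2}$ on the interval. Integration gives (H4) with $\gamma=\omega_0/(\Omega\sqrt{8\pi})$.

None of these constants involves $N$, $\beta$ or the height of the barrier of $V_0$. Soft acoustic modes are allowed, and the total anharmonic energy may be extensive.

The bounds on the rate also close at low temperature, uniformly in $N$. On the ridge, $\phi_j''$ is a Lipschitz function of $\bx$ with constant $K_0(|g_j|c/\omega^2+\kappa^{-1/2})$. By the Poincar\'e inequality, the vector $\partial_s\nabla_{\by}V=\sum_j\phi_j''g_j\mathbf b_j$ has root mean square fluctuation at most $C_1/\sqrt\beta$, where $C_1=K_0\sum_j|g_j||\mathbf b_j|(|g_j|c/\omega^2+\kappa^{-1/2})$. If $\bn$ is an eigenvector of $\av{\bH}_\sigma$, this vector has zero mean, and Eqs.~\eqref{residual} and \eqref{bracket2} give
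\begin{equation}
1\le\frac{k}{k_\sigma}\le1+\frac{C_1^2}{2\omega^4}\,k_BT .
\end{equation}

\subsection{Comparison with the exponential Lyapunov bias}\label{sec:nogo}

Let $V^\ddagger$ be the lowest energy at which $B$ can be reached from $A$. Suppose that $V$ is smooth and that $A$ contains an unstable stationary point $\bq^\circ$ of energy $V^\circ<V^\ddagger$. Let $L^\circ$ be the indicator of the path at rest there, and suppose that $L\le L^\circ$ for all paths with $\mathcal H\ge V^\ddagger$. This is the case if $\bq^\circ$ is the point of most negative curvature.

Near the rest point, $h$ is Lipschitz and trajectories separate at most like $e^{h_1t}$, for some constant $h_1$. Consider the phase space ball of radius $R=R_0e^{-h_1\tau}/(1+\alpha)$ around this point. For a small enough constant $R_0$, all paths starting in the ball have $\alpha L\ge\alpha L^\circ-1$ and $\mathcal H\le(V^\circ+V^\ddagger)/2$. The normalization of Eq.~\eqref{lytps} is thus at least a constant times $R^{2d}e^{\alpha L^\circ-\beta(V^\circ+V^\ddagger)/2}$.

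On the other hand, for $\beta$ above a fixed $\beta_0$, the weight of the paths with $\mathcal H\ge V^\ddagger$ is at most $e^{\alpha L^\circ-(\beta-\beta_0)V^\ddagger}\int e^{-\beta_0\mathcal H}d\bq\,d\bp$. Dividing, we obtain
\begin{equation}\label{nogo}
\mathcal P^\alpha\{\mathcal H\ge V^\ddagger\}\le C\,(1+\alpha)^{2d}\,e^{2dh_1\tau}\,e^{-\beta(V^\ddagger-V^\circ)/2},
\end{equation}
with $C$ independent of $\alpha$, $\tau$ and $\beta$.

Suppose now that $\tau$ and $\ln(1+\alpha)$ are $o(\beta)$ as $\beta\to\infty$. By Eq.~\eqref{nogo} and the union bound, equilibrated LyTPS chains must produce exponentially many paths before one has enough energy to react, however the values of $\alpha$ are chosen in this range. Time shifts conserve the energy, so waste recycling does not help, and until then MBAR returns a rate equal to zero. The same argument applies to the indicator of Ref.~\onlinecite{sundae}.

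This situation occurs in the model of Eq.~\eqref{model}. Take $\mathbf g=0$, and give $V_0$ a second hump on the far side of the reactant well, lower than the main barrier, carrying the most negative curvature and followed by a shallower well. Hypotheses (H1)--(H4) are unaffected, so Eq.~\eqref{main} holds with $m$ independent of $\beta$.

\section{Conclusion}

We have replaced the exponential Lyapunov bias of LyTPS by a bias on the ridge defined by the unstable mode. This has three consequences.

Firstly, the exact rate lies between two static averages. The lower bound comes from a count of turning points, and shows that the frozen-environment rate, so far used as an approximation, is a rigorous bound for single-humped barriers.

Secondly, the fraction of failed shots and the variance of the dynamical correction are bounded by the mean squared Lanczos residual, plus a static correction when the barrier is not single-humped.

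Finally, under (H1)--(H4), the number of samples is independent of the barrier, the temperature and the system size. This is to be compared with the exponential growth of Eq.~\eqref{nogo} for LyTPS, and with the quadratic growth found for umbrella sampling, interface sampling and splitting.

These results have limits. Eqs.~\eqref{unbiased}, \eqref{bracket} and \eqref{varX} hold for any potential, but they are useful only when one direction $\bn$ describes the barrier, and unlike LyTPS the method needs this direction as an input. For curved or multiple channels we have only the bound of Eq.~\eqref{general}. The uniform error bound requires global Hessian bounds, which we have established for the model of Eq.~\eqref{model} and which Lennard-Jones or embedded atom potentials can satisfy at best in the thermally accessible region. Trajectories were taken to be exact, and no simulation is reported. Vacancy migration in $\alpha$-iron would be a natural first test, since $\av{w}_\sigma$ and $\av{\eta}_\sigma$ can be measured there without computing any trajectory.

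\appendix

\section{Mean duration of a shot}

We prove Eq.~\eqref{time} under (H1) and (H2). The idea is to find a bounded function that increases along trajectories, except in a region whose probability is of the order of $\nu_\sigma/\omega$.

Let $\bar s$ minimize $P(s)=\int\rho(s,\by)\,d\by$ on $[a,b]$, and put $u=s-\bar s$. Let $\bar F(\by)=-\partial_sV(\bar s,\by)$, and let $\bar F_0$ be its average in the plane $s=\bar s$. Minimality gives $\bar F_0u\ge0$ for all $s\in[a,b]$. By (H1),
\[
V(s,\by)-V(\bar s,\by)\le-(\bar F-\bar F_0)u-\omega^2u^2/2\le(\bar F-\bar F_0)^2/2\omega^2 .
\]
By (H2) and the Poincar\'e inequality, the variance of $\bar F$ is at most $c^2/\beta$. Jensen's inequality then yields
\begin{equation}\label{Pbar}
\int e^{-\beta W}d\by\ge P(\bar s)\,e^{-c^2/2\omega^2}.
\end{equation}

Let $F=-\partial_sV(s,\by)$ and $z=\beta^{-1}+\omega^2u^2/4-uF$. By (H1), $V(\bar s,\by)\le V(s,\by)+uF-\omega^2u^2/2$, that is
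\[
\rho(s,\by)\le\rho(\bar s,\by)\,e^{1-\beta z-\beta\omega^2u^2/4}.
\]
We multiply by $\beta z_+$, use $\beta z_+e^{1-\beta z}\le1$, and integrate over the slab. With Eq.~\eqref{Pbar},
\begin{equation}\label{bad}
\beta\av{h_Sz_+}\le\frac{P(\bar s)}{Z}\,\frac{2\sqrt\pi}{\omega\sqrt\beta}\le\frac{2\sqrt2\,\pi}{\omega}\,e^{c^2/2\omega^2}\,\nu_\sigma .
\end{equation}

Set $p_*=\omega\ell+\beta^{-1/2}$ and $Q=u\tilde p$, where $\tilde p$ is $p_s$ truncated to $[-p_*,p_*]$. If $|p_s|<p_*$, then $\dot Q=p_s^2+uF=p_s^2+\omega^2u^2/4+\beta^{-1}-z$. Otherwise $\dot Q=p_*|p_s|\ge p_*^2\ge\omega\ell p_*+\beta^{-1}$. In both cases, for almost every time spent in $S$,
\[
\dot Q\ge\omega|Q|+\beta^{-1}-z_+ .
\]
The function $\psi=\operatorname{sign}(Q)\ln(1+\beta\omega|Q|)$ therefore satisfies
\begin{equation}\label{psi}
\dot\psi\ge\omega(1-\beta z_+),\qquad|\psi|\le2\Lambda,\qquad\Lambda\equiv\ln\big(1+\omega\ell\sqrt\beta\big).
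\end{equation}

Let $\mathcal E$ be the set of phase space points of the slab whose excursion, finite or not, meets the ridge. We integrate Eq.~\eqref{psi} over the parts of these excursions that lie in a time window of length $\tau$. On each part $\psi$ changes by at most $4\Lambda$. The number of parts is at most two plus the number of ridge crossings in the window, and the latter has mean $2\tau\nu_\sigma\av{w}_\sigma$. Averaging, dividing by $\tau$ and letting $\tau\to\infty$, we find
\begin{equation}\label{hE}
\omega\av{h_{\mathcal E}}\le8\Lambda\,\nu_\sigma\av{w}_\sigma+\omega\beta\av{h_Sz_+}.
\end{equation}

Finally, imagine a shot started at every positive ridge crossing of one long trajectory. The backward segments do not overlap, since each stops at the previous crossing at the latest. There is at most one forward segment per excursion. All segments lie in $\mathcal E$, so Eq.~\eqref{rice} gives $\nu_\sigma\E[wt]\le2\av{h_{\mathcal E}}$. Inserting Eqs.~\eqref{bad} and \eqref{hE}, and using $1\le w\le\sqrt{1+\theta^2}$ and $4\sqrt2\,\pi<18$, we obtain Eq.~\eqref{time}.

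\end{document}
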